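\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\chibar}{\overline{\chi}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fR}{\mathfrak{R}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
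\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{A simpler proof of a result on the equation $x^p+y^p=z^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fermat equations, Frey abelian varieties, irreducibility}
\subjclass[2020]{Primary 11D41}

\begin{abstract}
Billerey, Chen, Dieulefait and Freitas showed that, for a regular prime
$r\ge5$ and all large primes $p$, the equation $x^p+y^p=z^r$ has no solution
in non-zero coprime integers with $xy$ an odd multiple of $r$. We give a
simpler proof. The irreducibility of the Frey representation, originally
derived from the theory of Larson and Vaintrob, is obtained by evaluating one
character at the two integers $r$ and $2$. The remaining steps are deduced
directly from the standard modularity and level lowering theorems.
\end{abstract}

\maketitle

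\section{Introduction}

In \cite{darmon}, Darmon proposed to attack the generalized Fermat equation
\[
x^p+y^q=z^r
\]
by replacing the Frey curves of the modular method with abelian varieties
having real multiplication. For the signature $(p,p,r)$, he attached to a
solution $(a,b,c)$ a hyperelliptic Jacobian $J$ of dimension $(r-1)/2$. Suppose
that $r\mid ab$ and that the prime $r$ is \emph{regular}, meaning that the
class number of $\Q(\zeta_r)$ is prime to $r$. Darmon showed that the mod $\fp$
representations of $J$ are then reducible for large $p$. Billerey, Chen,
Dieulefait and Freitas \cite{BCDF} proved that they are irreducible for large
$p$ if moreover $ab$ is odd, and so obtained Theorem~\ref{main} below. For
$r=5$, Chen and Koutsianas \cite{CK} have since extended it to all exponents
$\ge3$.

The purpose of this note is to simplify the proof for general $r$. The main
change is in the irreducibility step. In \cite{BCDF}, this rests on the work of
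Larson and Vaintrob \cite{LV}: an isogeny character $\psi$ is compared with an
algebraic character, the latter is shown to be balanced, and the order of
$\psi$ is then bounded by means of a class group. We do not try to determine
$\psi$. We only use its values on rational integers, which are given by
$n\mapsto n^s$ with $0\le s\le(r-1)/2$. Taking $n=r$ shows that $s=0$, and
taking $n=2$ then contradicts the Weil bound. This needs no algebraic
characters, units or class groups, and it gives a bound in closed form.

The other half of the proof is quoted in \cite{BCDF} from \cite{darmon}. We
prove it here, so that the whole argument can be read in one place. The
strategy of this half is Darmon's, and it still depends on the theorem of
Skinner and Wiles and on level lowering. It is shortened by ruling out all
Eisenstein newforms at once, so that the $\Q$-forms of \cite{darmon} never
appear. We use no result of \cite{BCDF}, and from \cite{darmon} we assume only
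the construction of $J$ with its real multiplication.

\begin{theorem}[Billerey--Chen--Dieulefait--Freitas]\label{main}
For each regular prime $r\ge5$ there is a constant $C(r)$ with the following
property. If $p>C(r)$ is prime, then there are no non-zero integers $a,b,c$
such that
\begin{equation}\label{ppr}
a^p+b^p=c^r,\qquad \gcd(a,b,c)=1,\qquad r\mid ab,\qquad 2\nmid ab.
\end{equation}
\end{theorem}

\section{An irreducibility criterion using two rational primes}

Let $K$ be a totally real Galois number field of degree $g$, with absolute
Galois group $G_K$. For a prime $\fq$ of $K$, we denote by $\F_\fq$ its residue
field, by $N(\fq)$ its norm, by $I_\fq\subset D_\fq$ inertia and decomposition
groups, and by $\Frob_\fq\in D_\fq$ an arithmetic Frobenius element. The
$\ell$-adic cyclotomic character is $\chi_\ell$, and its reduction is
$\chibar_\ell$.

\begin{definition}
An abelian variety $A/K$ has \emph{real multiplication by $\calO_K$} if it has
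dimension $g$ and is equipped with a ring embedding $\calO_K\to\End_K(A)$.
\end{definition}

Let $A$ be such a variety, and assume that it is semistable. For each prime
$\lambda\mid\ell$ of $K$, the $\lambda$-adic Tate module and the
$\lambda$-torsion of $A$ give representations
\[
\rho_{A,\lambda}\colon G_K\longrightarrow\GL_2(K_\lambda),\qquad
\rhobar_{A,\lambda}\colon G_K\longrightarrow\GL_2(\F_\lambda),
\]
with determinants $\chi_\ell$ and $\chibar_\ell$. At each prime $\fq$ of $K$
there are two possibilities (see \cite{ribetRM}).
\begin{enumerate}
\item[(G)] The reduction is good. For $\fq\nmid\ell$, the representation
$\rho_{A,\lambda}$ is unramified at $\fq$, and $\Frob_\fq$ has characteristic
polynomial $X^2-t_\fq X+N(\fq)$, with $t_\fq\in\calO_K$ independent of
$\lambda$. All conjugates of its roots have absolute value $N(\fq)^{1/2}$.
\item[(M)] The reduction is multiplicative, that is, purely toric. There is an
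unramified character $\epsilon\colon D_\fq\to\{\pm1\}$, trivial if the torus is
split, such that for every $\lambda$
\[
\rho_{A,\lambda}|_{D_\fq}\simeq
\epsilon\otimes\begin{pmatrix}\chi_\ell&*\\0&1\end{pmatrix}.
\]
In this case we put $t_\fq=\epsilon(\Frob_\fq)(1+N(\fq))$.
\end{enumerate}
In both cases, all conjugates of $t_\fq$ have absolute value at most
$1+N(\fq)$, and for $\fq\nmid\ell$ the group $I_\fq$ acts unipotently and
$\Frob_\fq$ has trace $t_\fq$.

The study of isogeny characters through class field theory goes back to Serre
\cite{serre}. Over a totally real field, one usually applies the reciprocity
law to units, as Freitas and Siksek do in \cite{FS1}; the methods in use for
Frey varieties are surveyed in \cite{survey}. The closest antecedents of our
argument are two papers on elliptic curves. Billerey \cite{billerey} applies
reciprocity to a rational prime, and David \cite{david} uses a prime of
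multiplicative reduction to control the character above $p$. A comparison of a
power of a rational prime with a product of Frobenius eigenvalues also occurs
in Faltings' work on isogenies \cite{faltings}. Multiplicative reduction at the
only prime above a rational prime is exploited by Najman and \c{T}urca\c{s}
\cite{NT}, with a different method. Our observation is that the two
divisibility conditions in \eqref{ppr} supply exactly the two rational primes
that such an argument needs.

\begin{theorem}\label{irred}
Let $r$ be a prime number lying below a single prime $\fr$ of $K$. Let $A/K$ be
a semistable abelian variety with real multiplication by $\calO_K$, having
multiplicative reduction at $\fr$ and good reduction at the primes above $2$.
If $p$ is a prime unramified in $K$ and
\[
p>\max\bigl(r^g+1,\ (1+2^{g/2})^{g2^g}\bigr),
\]
then $\rhobar_{A,\fp}$ is absolutely irreducible for every $\fp\mid p$.
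\end{theorem}

We need the following theorem of Raynaud \cite[\S3.4]{raynaud}. Let $p>2$ be
unramified in $K$ and let $v,\fp\mid p$, so that $\F_v\simeq\F_\fp$. Suppose
that $\psi\colon D_v\to\F_\fp^\times$ occurs in the generic fibre of a finite
flat commutative group scheme killed by $p$ over the integers of $K_v$. Then
$\psi|_{I_v}$ is a product of distinct fundamental characters of level
$[\F_\fp:\F_p]$. In terms of local class field theory, with uniformizers sent
to arithmetic Frobenius elements, this says \cite[\S1]{serre} that
\begin{equation}\label{ray}
\psi(u)=\prod_{\tau\colon\F_v\to\F_\fp}\tau(u\bmod v)^{-e_{v,\tau}},
\qquad e_{v,\tau}\in\{0,1\},
\end{equation}
for all units $u$ of $K_v$, where $\tau$ runs over the field isomorphisms.

\begin{proof}[Proof of Theorem~\ref{irred}]
Suppose that $\rhobar_{A,\fp}$ is not absolutely irreducible. A complex
conjugation has eigenvalues $1$ and $-1$, so $\rhobar_{A,\fp}$ is already
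reducible over $\F_\fp$. By semistability, its two diagonal characters are
unramified at the finite primes not dividing $p$, and we view them as
characters on ideals prime to $p$. By (M), one of them, say $\psi$, satisfies
$\psi(\fr)=\pm1$.

Formula \eqref{ray} holds at every $v\mid p$. This is Raynaud's theorem in case
(G), while in case (M) the character $\psi|_{I_v}$ is $1$ or $\chibar_p$, and
the exponents are all $0$ or all $1$. Let $s$ be the sum of the $g$ exponents
$e_{v,\tau}$, so that $0\le s\le g$. For a positive integer $n$ prime to $p$,
the reciprocity law gives
\[
\psi(n\calO_K)=n^s\quad\text{in }\F_\fp.
\]

Take $n=r$. Since $r\calO_K$ is a power of $\fr$, we get $r^s\equiv\pm1\pmod p$.
As $p>r^g+1$, this forces $s=0$.

Take $n=2$, and write $2\calO_K=\fq_1\cdots\fq_m$ as a product of $m\le g$
primes. Let $\fP$ be a prime above $\fp$ in the ring $\Zbar$ of algebraic
integers. By (G), each $\psi(\fq_i)$ is the reduction modulo $\fP$ of a root
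$\alpha_i$ of $X^2-t_{\fq_i}X+N(\fq_i)$. Hence
$\alpha=\alpha_1\cdots\alpha_m$ satisfies $\alpha\equiv1\pmod\fP$. Now $\alpha$
has degree at most $g2^g$ over $\Q$, and all its conjugates have absolute value
$2^{g/2}$. So the norm of $\alpha-1$ is a non-zero multiple of $p$ of absolute
value at most $(1+2^{g/2})^{g2^g}$, a contradiction.
\end{proof}

\section{Application to the equation $x^p+y^p=z^r$}

From now on $r\ge5$ is prime, $\zeta=\zeta_r$, $K=\Q(\zeta+\zeta^{-1})$ and
$g=(r-1)/2$. We have $r\calO_K=\fr^g$. The character $\chibar_r$ of $G_K$ cuts
out the quadratic extension $\Q(\zeta)/K$, which is ramified at $\fr$. For
$1\le j\le g$, put $\pi_j=(1-\zeta^j)(1-\zeta^{-j})$, and let $\pi=\pi_1$. Each
$\pi_j$ generates $\fr$. From
\[
\pi_j-\pi_i=\zeta^{-i}(1-\zeta^{i+j})(1-\zeta^{i-j}),\qquad
4-\pi_j=(1+\zeta^j)(1+\zeta^{-j}),
\]
we see that $\pi_j-\pi_i$ generates $\fr$ for $i\ne j$, and that $4-\pi_j$ is a
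unit.

Let $p>r$, and let $a,b,c$ be non-zero integers satisfying \eqref{ppr}. They
are pairwise coprime, $c$ is even, and by symmetry we may assume that
$r\mid a$. The polynomials
\[
P=\prod_{j=1}^g(x-c\pi_j),\qquad Q=\prod_{j=1}^g\bigl(x-c(4-\pi_j)\bigr)
\]
lie in $\Z[x]$ and satisfy $xP^2-(x-4c)Q^2=4c^r$. Indeed, for
$x=c(w+w^{-1})^2$ the two terms on the left become $c^r(w^r+w^{-r})^2$ and
$c^r(w^r-w^{-r})^2$. Consider the curve
\begin{equation}\label{curve}
\calC\colon\ y^2=xR(x),\qquad R=xP^2-4a^p=(x-4c)Q^2+4b^p.
\end{equation}
After the translation $x\mapsto x+2c$, this is Darmon's curve $C_r^+(a,b,c)$.
Its Jacobian $J/K$ has real multiplication by $\calO_K$; see
\cite[\S1.3]{darmon} and \cite{ttv}. We call a Galois module \emph{finite at
$\fq$} if it extends to a finite flat group scheme over the integers of
$K_\fq$. The next lemma collects properties of $J$ which go back to
\cite{darmon}.

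\begin{lemma}\label{frey}
The variety $J/K$ has the following properties.
\begin{enumerate}[(i)]
\item Its reduction at $\fq$ is good if $\fq\nmid ab$ and multiplicative if
$\fq\mid ab$. At $\fr$ it is split multiplicative.
\item The module $J[p]$ is finite at every prime $\fq\ne\fr$.
\item The semisimplification of $\rhobar_{J,\fr}$ is $1\oplus\chibar_r$, and
$t_\fq\equiv1+N(\fq)\pmod\fr$ for every prime $\fq$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\fq\nmid2ab$. The coprime polynomials $P$ and $Q$ both divide $R'$, so
$R'=rPQ$. Since $R$ takes the value $-4a^p$ at the roots of $xP$ and the value
$4b^p$ at those of $Q$, the monic polynomial $xR$ is separable modulo $\fq$.

Let $\fq\mid2$. Putting $y=2Y+xP$ gives the model $Y^2+xPY+a^px=0$. It reduces
to $Y^2+x^{g+1}Y+x=0$, whose chart at infinity is $Z^2+Z+u^r=0$, with $u=1/x$
and $Z=Y/x^{g+1}$. Both charts are smooth.

Let $\fq\mid b$. The polynomial $x(x-4c)Q$ is separable modulo $\fq$, so the
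model
\[
y^2-x(x-4c)Q^2=4b^px
\]
reduces to a rational curve with $g$ nodes, at the roots of $Q$. There $x$ and
$x-4c$ are units, so each node has \'etale local equation $UV=b^p$.

Let $\fq\mid a$. Replacing $(x,y)$ by $(\pi x,\pi^{g+1}y)$ gives the model
\[
y^2-(xP_1)^2=-4dx,\qquad P_1=\prod_{j=1}^g(x-c\pi_j/\pi),\qquad d=a^p/\pi^r.
\]
Here $d\in\fq$ and $xP_1$ is separable modulo $\fq$, even if $\fq=\fr$. So the
reduction consists of the two rational curves $y=\pm xP_1$, crossing at $g+1$
rational points. At a root of $P_1$ the local equation is $UV=d$. At $x=0$ it
is $UV=d^2$, as one sees by writing the model in the form
$y^2-(xP_1-2d/P_1)^2=-4d^2/P_1^2$.

In the last two cases the reduction is a nodal curve with rational components.
Hence the special fibre of the N\'eron model $\calJ$ of $J$ has a torus as its
identity component, and this torus is split if $\fq\mid a$
\cite[Chapter~9]{BLR}.

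(ii) We may assume that $\fq\mid ab$. Let $\Gamma$ be the dual graph of the
geometric special fibre above, and give the edge of a node $UV=\delta$ the
weight $v_\fq(\delta)$. The component group of $\calJ$ is the cokernel of the
map $H_1(\Gamma,\Z)\to\Hom(H_1(\Gamma,\Z),\Z)$ induced by the weighted scalar
product on edges \cite[\S\S11--12]{sga7}. As $\fq\ne\fr$, all weights are
multiples of $p$, so the $p$-torsion of this group has order $p^g$. The
$p$-torsion of the torus also has order $p^g$. Thus both fibres of the
quasi-finite, flat and separated group scheme $\calJ[p]$ have order $p^{2g}$,
and therefore it is finite.

(iii) Let $\infty_\pm$ be the two rational points at infinity of $\calC$, at
which $y/x^{g+1}=\pm1$. The functions $\phi_\pm=xP^2-2a^p\pm yP$ satisfy
$\phi_+\phi_-=4a^{2p}$, so they have no zeros or poles on the affine curve. As
$\phi_+$ has a pole of order $2g+1=r$ at $\infty_+$, its divisor is
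$r(\infty_--\infty_+)$. Since $g>0$, the class of $\infty_--\infty_+$ is a
point of order $r$ in $J(K)$. It follows that $J(K)[\fr]\ne0$, and the
determinant gives the first assertion. The congruence follows by taking traces
if $\fq\ne\fr$, and $t_\fr=1+r$ by (i).
\end{proof}

By a \emph{newform} we mean a cuspidal Hilbert newform $f$ over $K$ of parallel
weight $2$ and trivial character, with Hecke eigenvalues $a_\fq(f)\in\Zbar$.
There are finitely many of each level, and $a_\fq(f)=\pm1$ if $\fq$ divides the
level exactly once. We use three general theorems, in the following forms.

\begin{enumerate}[(A)]
\item \emph{Galois representations} \cite{carayol,taylor,taylor2,wiles}. To a
newform $f$ of level $\fn$ and a prime $\lambda\mid\ell$ of $\Zbar$ is attached
an irreducible representation
$\rho_{f,\lambda}\colon G_K\to\GL_2(\Qbar_\ell)$ with determinant $\chi_\ell$.
Its conductor agrees with $\fn$ away from $\ell$, and $\Frob_\fq$ has trace
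$a_\fq(f)$ for $\fq\nmid\fn\ell$. If $a_v(f)\notin\lambda$ for all $v\mid\ell$,
then each such $I_v$ acts on some line through $\chi_\ell$.

\item \emph{Modularity} \cite[Theorem~A]{SW}. Let
$\rho\colon G_K\to\GL_2(\Qbar_r)$ be continuous, irreducible and unramified
almost everywhere, with determinant $\chi_r$ and semisimplified reduction
$1\oplus\chibar_r$. If
$\rho|_{D_\fr}\simeq\left(\begin{smallmatrix}\chi_r&*\\0&1\end{smallmatrix}\right)$,
then $\rho$ is attached to a newform. (The other hypotheses of that theorem
hold because $\chibar_r$ is totally odd, is non-trivial on $D_\fr$, and cuts
out an abelian extension of $\Q$.)

\item \emph{Level lowering} \cite{fujiwara,jarvis1,jarvis2,rajaei}, combined as
in the proof of \cite[Theorem~7]{FS2}. Let $p$ exceed a constant depending only
on $K$, and let $\fP\mid p$ in $\Zbar$. Let $h$ be a newform of squarefree
level divisible by $\fr$. If the reduction $\rhobar_{h,\fP}$ is absolutely
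irreducible and finite at all $\fq\ne\fr$, then
$\rhobar_{h,\fP}\simeq\rhobar_{f,\fP}$ for a newform $f$ of level $1$ or $\fr$.
\end{enumerate}

Fix a prime $\fR$ of $\Zbar$ above $r$. Regularity enters only through the next
lemma. For $\Q$-forms it is due to Darmon \cite[Proposition~3.20]{darmon}, and
the method of proof is that of Ribet \cite{ribet}.

\begin{lemma}\label{eis}
Let $r$ be regular and let $f$ be a newform of level $1$ or $\fr$. Then
$a_\fq(f)\not\equiv1+N(\fq)\pmod\fR$ for some prime $\fq$ not dividing the
level of $f$.
\end{lemma}

\begin{proof}
Suppose not. By the theorems of Chebotarev and Brauer--Nesbitt, the
semisimplified reduction of $\rho_{f,\fR}$ is $1\oplus\chibar_r$. Since
$\rho_{f,\fR}$ is irreducible, Ribet's lemma \cite[Proposition~2.1]{ribet}
provides a stable lattice whose reduction
\[
\rhobar=\begin{pmatrix}1&*\\0&\chibar_r\end{pmatrix}
\]
is not semisimple.

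We have $a_\fr(f)\notin\fR$, because $a_\fr(f)=\pm1$ in level $\fr$ and
$a_\fr(f)\equiv1+r$ in level $1$. By (A), the group $I_\fr$ acts through
$\chibar_r$ on some line of $\rhobar$. This line is not the one fixed by $G_K$,
since $\chibar_r$ is ramified at $\fr$. Hence
$\rhobar|_{I_\fr}\simeq1\oplus\chibar_r$.

The restriction of $\rhobar$ to $G_{\Q(\zeta)}=\ker\chibar_r$ is therefore
unramified everywhere. Its image is an abelian $r$-group, so it is trivial
because $r$ is regular. Then $\rhobar$ factors through a group of order $2$ and
is semisimple, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For each newform $f$ of level $1$ or $\fr$, choose a prime $\fq_f$ as in
Lemma~\ref{eis}. Let $S_f$ be the finite set of those $t\in\calO_K$ with
$t\equiv1+N(\fq_f)\pmod\fr$ whose conjugates all have absolute value at most
$1+N(\fq_f)$. Then $a_{\fq_f}(f)\notin S_f$, so
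\[
B=\prod_f\Bigl(N(\fq_f)\prod_{t\in S_f}
\bigl|\Norm\bigl(a_{\fq_f}(f)-t\bigr)\bigr|\Bigr)
\]
is a positive integer; here $\Norm$ is the product of the conjugates over $\Q$.
Let $C(r)$ be the largest of $B$, the constant in (C) and the bound in
Theorem~\ref{irred}. Suppose that \eqref{ppr} has a solution in non-zero
integers with $p>C(r)$, and let $J$ be as above.

We first check that $J$ is modular. If $\rho_{J,\fr}$ were reducible over
$\Qbar_r$, then by Lemma~\ref{frey}(i) and (M) one of its diagonal characters
would be unramified at $\fr$. By semistability it would be unramified at all
finite primes, hence of finite order, contradicting (G). So (B) applies, in
view of Lemma~\ref{frey}(i) and (iii). We obtain a newform $h$ with
$a_\fq(h)=t_\fq$ for almost all $\fq$. Thus $h$ and $J$ have the same
$\lambda$-adic representations for every $\lambda$, and by (A) the level of $h$
is the product of the primes dividing $ab$.

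Choose $\fP\mid p$ in $\Zbar$ and let $\fp=\fP\cap\calO_K$. By
Lemma~\ref{frey}(i) and Theorem~\ref{irred}, the representation
$\rhobar_{J,\fp}$ is absolutely irreducible. By Lemma~\ref{frey}(ii) and (C),
it is isomorphic over $\overline{\F}_p$ to $\rhobar_{f,\fP}$ for a newform $f$
of level $1$ or $\fr$. The prime $\fq=\fq_f$ does not divide $p$, as $p>B$.
Comparing the traces of $\Frob_\fq$ gives
\[
a_\fq(f)\equiv t_\fq\pmod\fP.
\]
But $t_\fq\in S_f$ by Lemma~\ref{frey}(iii), whatever the reduction of $J$ at
$\fq$. Hence $p$ divides $B$, which is impossible.
\end{proof}

\end{document}
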